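\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Birational Albanese maps]{Irregular varieties with a birational
Albanese map, in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\mc}{\mathcal}
\newcommand{\BB}{\mathbb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\begin{abstract}
Let $S$ be a minimal surface of general type in characteristic $p>0$ whose
Albanese map is birational onto its image. We prove the inequality
$K_S^2\geq 6\chi(\mc O_S)$, conjectured by Reid, with an explicit correction
term. This term vanishes if the Albanese image is normal, or if the Albanese map
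contracts only $(-2)$-curves. For a normal $n$-fold with nef canonical divisor
and a finite birational morphism onto a subvariety of an Abelian variety we obtain
the Severi inequality with the optimal constant $(n+1)!$. There is no
restriction on $p$.
\end{abstract}
\maketitle

\section*{Introduction}
This note deals with projective varieties over an algebraically closed field $k$ of
characteristic $p>0$ which are birational to a subvariety of an Abelian variety $A$.

For a complex minimal surface $S$ of maximal Albanese dimension R. Pardini \cite{Pa}
proved the Severi inequality $K_S^2\geq 4\chi(\mc O_S)$. M. Reid \cite{Re}
conjectured that
\begin{equation}\label{reid}
K_S^2\geq 6\chi(\mc O_S)
\end{equation}
if the Albanese map is birational onto its image. Special cases were obtained in
\cite{Ca} and \cite{MP}, and the bound $5\chi(\mc O_S)$ in \cite{BPS}. Recently
J. Du and S. Ling \cite{DL} proved (\ref{reid}) over $\BB C$. Their argument
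uses that the differential of a finite morphism cannot vanish along a curve, and this
fails in characteristic $p$ (Example \ref{local}). There the Severi inequality is due to
X. Yuan and T. Zhang \cite{YZ}, and the case of equality is treated in \cite{GSZ}.

To state our results, let $X$ be a normal $n$-fold and let $X\to A$ be a finite
morphism, birational onto its image. Its ramification divisor $R=\sum r_CC$ is the
largest divisor along which the pullbacks of all $n$-forms on $A$ vanish. So $R=0$ if the
morphism is unramified in codimension one. On a normal surface we use Mumford's pullback
and intersection numbers \cite{Mu}.

\begin{thm}[Section \ref{surf}]\label{thm1}
Let $S$ be a minimal surface of general type, and let $a:S\to A$ be birational onto
its image. Let $X$ be the normalization of $a(S)$ and $R=\sum r_CC$ the ramification
divisor of $X\to A$. For a component $C$ of $R$, with proper transform $C'\subset S$, put
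$$\epsilon_C=\max\{0,\ R\cdot C-K_S\cdot C'\}.$$
Then
$$K_S^2+\sum_C r_C\,\epsilon_C\ \geq\ 6\chi(\mc O_S).$$
\end{thm}

\begin{cor}[Section \ref{surf}]\label{cor1}
In the situation of Theorem \ref{thm1}, Reid's inequality (\ref{reid}) holds in each of
the following cases:
\begin{enumerate}
\item[a.] $X\to A$ is unramified in codimension one, for example if $a(S)$ is normal.
\item[b.] All curves contracted by $a$ are $(-2)$-curves.
\item[c.] All singular points of $X$ lying on $R$ are rational double points.
\end{enumerate}
\end{cor}

In a) the singularities of $X$ are arbitrary, and in b) the ramification is arbitrary.
Both are special cases of c). Our result falls short of the full conjecture in
characteristic $p$: we cannot remove the correction term if $R$ passes through a
singular point which is not a rational double point.

In higher dimension write $h^0_a(\omega_X)$ for the minimum of
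$h^0(\omega_X\otimes a^*\eta)$, for $\eta\in\mathrm{Pic}^0(A)$. It equals
$\chi(\omega_X)$ whenever generic vanishing holds. Over $\BB C$ the inequality
$K_X^n\geq 2\,n!\,h^0_a(\omega_X)$ was shown in \cite{Ba} and \cite{Zh}, and for
birational $a$ the factor $2$ was raised to $\frac52$ in \cite{BPS}.

\begin{thm}[Section \ref{finite}]\label{thm2}
Let $X$ be a normal projective variety of dimension $n\geq 2$ with $K_X$ a nef
$\BB Q$-Cartier divisor. Assume that $a:X\to A$ is finite and birational onto its
image. Then
$$K_X^n\geq (n+1)!\cdot h^0_a(\omega_X).$$
\end{thm}

The constants $6$ and $(n+1)!$ cannot be improved (Example \ref{sharp}).

Pardini's covering trick \cite{Pa} reduces both theorems to statements about
hypersurfaces $f=0$ in projective space. In Section \ref{frob} we filter a Frobenius
thickening of the hypersurface by the powers of $f$, as one does in Hilbert-Kunz theory
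(see \cite{MT}). The vanishing orders of the graded pieces form a subadditive function on
a cyclic group, of the type familiar from Gomory's work \cite{Go}, and Kneser's addition
theorem bounds its moments.

Throughout $q=p^e$, and $\Tr$ denotes the $e$-th iterate of the Cartier operator
on rational forms of top degree (see \cite{BK}, Section 1.3). If $\varpi$ generates the
canonical sheaf at a smooth point, a rational function $\theta$ is regular there if and
only if $\Tr(h\theta\varpi)$ is regular for all regular $h$. The symbols $O(\ )$ and $o(\ )$ refer
to $q\to\infty$, and are uniform in the indices $0\leq i,j<q$.

\section{Frobenius thickenings of hypersurfaces}\label{frob}

In this section $X$ is a smooth $n$-dimensional variety, not necessarily complete, with
function field $K$. Let $g:X\to \BB P=\BB P^{n+1}$ be a morphism which induces a birational
map to a hypersurface, and let $L$ be the pullback of a hyperplane. The kernel of
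$g^*\Omega^1_{\BB P}\to\Omega^1_X$ is reflexive of rank one, hence an invertible sheaf
$\mc O_X(-M)$. If $Z$ is the divisorial part of the zero scheme of
$g^*\Omega^n_{\BB P}\to\omega_X$, then
$$N:=M+Z\sim K_X+(n+2)L.$$
In codimension one $\mc O_X(M)$ is a quotient of $g^*T_{\BB P}$, so we may choose $M$ effective.

Consider the sheaf of algebras
$$\mc A=\mc O_X^q\otimes_{g^{-1}\mc O_{\BB P}^q}g^{-1}\mc O_{\BB P},$$
where $\mc O^q$ is the sheaf of $q$-th powers. We regard it as an $\mc O_X$-module by means
of $\mc O_X\simeq \mc O_X^q$. Then $\mc A=g^*F^e_*\mc O_{\BB P}$, for the Frobenius $F$, hence
\begin{equation}\label{split}
\mc A\simeq\bigoplus_{s=1}^{q^{n+1}}\mc O_X(-a_sL)\text{ \ \ with \ \ } 0\leq a_s\leq n+1.
\end{equation}
Let $T_0,\ldots,T_n$ be affine coordinates on $\BB P$, let $t_\nu=g^*T_\nu$, and let
$f(T)=0$ be the equation of the hypersurface. Locally
$$\mc A=\mc O_X^q[T_0,\ldots,T_n]/(T_0^q-t_0^q,\ldots,T_n^q-t_n^q).$$
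The coefficient of $(T_0\cdots T_n)^{q-1}$ defines a map $\tau:\mc A\to\mc O_X^q$, and
$(G,G')\mapsto\tau(GG')$ is a perfect pairing.

The generic stalk of $\mc A$ is $\mathbf A=\Lambda/f^q\Lambda$, for the discrete valuation
ring $\Lambda=k[T]_{(f)}$. We call $\psi\cdot(df)^i$ the symbol of
$\psi f^i\in f^i\mathbf A$. For $0\leq i<q$ the symbol identifies $f^i\mathbf A/f^{i+1}\mathbf A$ with
the space of rational sections of $\mc O_X(-iM)$, independently of the coordinates. The
sheaves
$$\mc B_i=(\mc A\cap f^i\mathbf A)/(\mc A\cap f^{i+1}\mathbf A)$$
thereby become coherent $\mc O_X^q$-modules of such sections. One has
$\mc B_0=\mc O_X^q[t_0,\ldots,t_n]$, and $\mc B_i\cdot\mc B_j\subset\mc B_{i+j}$ for $i+j<q$.

\begin{lem}\label{trace}
Let $\varpi$ and $m$ be local generators of $\omega_X$ and $\mc O_X(-M)$. There is a local
equation $\zeta$ of $Z$ with the following property. If $G\in f^{q-1}\mathbf A$ has the symbol
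$\theta\cdot(\zeta m)^{q-1}$, then
$$\Tr(\theta\varpi)=\tau(G)^{1/q}\,\varpi.$$
\end{lem}
\begin{proof}
Write $dT=dT_0\wedge\cdots\wedge dT_n$, let $\varphi\varpi$ be the residue of $dT/f$, and let
$df=\gamma m$. The maximal minors of the Jacobian matrix of $g$ are
$\pm\varphi\cdot\partial_\nu f(t)$, and $\gamma$ is a greatest common divisor of the
$\partial_\nu f(t)$. So $\zeta=\varphi\gamma$ is an equation of $Z$. For $G=\psi f^{q-1}$ with
$\psi\in\Lambda$ one has on $\BB P$
$$\Tr\Big(\psi\,\frac{dT}{f}\Big)=\frac{\Tr(G\,dT)}{f}=\tau(G)^{1/q}\,\frac{dT}{f}.$$
The Cartier operator commutes with residues, hence
$\Tr(\psi\varphi\varpi)=\tau(G)^{1/q}\varphi\varpi$. It remains to observe that
$\theta=\psi\varphi^{1-q}$.
\end{proof}

For a prime divisor $C\subset X$ let $b_C(i)$ be the smallest vanishing order along $C$
of an element of the stalk $\mc B_{i,C}$, regarded as a rational section of $\mc O_X(-iM)$.
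We view $b_C$ as a function on $\BB Z/q\BB Z$.

\begin{prop}\label{orders}
Let $r\geq 0$ be the multiplicity of $C$ in $Z$, and $b=b_C$.
\begin{enumerate}
\item[(i)] $b(0)=0$, and $0\leq b(i+j)\leq b(i)+b(j)$ for all $i,j\in\BB Z/q\BB Z$.
\item[(ii)] $\mc B_{i,C}$ contains all sections of order at least $(q-1)r-b(q-1-i)$.
In particular $b(i)+b(q-1-i)\leq (q-1)r$.
\item[(iii)] If $g$ does not contract $C$, there is an integer $c>0$, independent of $q$, with
$b(1)\leq c$ and $b(q-1)\geq qr-c$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\mc O=\mc O_{X,C}$. Since $1\in\mc B_{0,C}\subset\mc O$, one has $b(0)=0$.
For $0\leq i,j<q$ with $i+j<q$ the subadditivity is obvious, so assume $i+j\geq q$.

Let $J\subset K^q[T]$ be the ideal generated by the $T_\nu^q-t_\nu^q$. Choose
$G,G'\in\mc O^q[T]$ whose classes realize $b(i)$ and $b(j)$, and write in $K^q[T]$
$$G=\psi f^i+u,\qquad G'=\psi' f^j+u',\qquad\text{with } u,u'\in J.$$
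The $\mathbf A$-module $J/J^2$ is free with basis $T_\nu^q-t_\nu^q$, and Taylor's formula gives
$$f^q\equiv\sum_\nu \partial_\nu f(t)^q\,(T_\nu^q-t_\nu^q) \mod J^2.$$
So $GG'\in J$, and its $\nu$-th coordinate $G_\nu\in\mathbf A$ satisfies
$$G_\nu\equiv \partial_\nu f(t)^q\,\psi\psi'\,f^{i+j-q}\mod f^{\min\{i,j\}}.$$
As $GG'$ has coefficients in $\mc O^q$, division by the monic polynomials
$T_\nu^q-t_\nu^q$ shows that $G_\nu\in\mc A_C$. Choose $\nu$ with
$\ord_C\partial_\nu f(t)=\ord_C(df)$. Since $\min\{i,j\}>i+j-q$, the symbol of $G_\nu$
has order $b(i)+b(j)$, as required. Subadditivity implies $q\cdot b(i)\geq b(0)=0$,
and (i) is proved.

The orthogonal complement of $f^i\mathbf A$ for $\tau$ is $f^{q-i}\mathbf A$. The submodules
$\mc A_C\cap f^i\mathbf A$ are direct summands of $\mc A_C$ over the discrete valuation ring $\mc O^q$.
Hence $\tau$ induces a perfect pairing of $\mc B_{i,C}$ with $\mc B_{q-1-i,C}$.
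By Lemma \ref{trace} a section as in (ii) pairs integrally with all of $\mc B_{q-1-i,C}$,
so it lies in $\mc B_{i,C}$.

For (iii) one has $b(1)\leq\ord_C(df)$. Let $\overline{\mc O}$ be the local ring of the
hypersurface at the generic point of $g(C)$. Then $\mc O$ is a localization of the normalization
of $\overline{\mc O}$. Denominators can be chosen to be $q$-th powers, so a non-zero
element $\kappa$ of the conductor satisfies
$$\kappa\,\mc O\subset\mc O^q\cdot\overline{\mc O}=\mc B_{0,C}$$
for all $q$. If $\theta(\zeta m)^{q-1}\in\mc B_{q-1,C}$, Lemma \ref{trace} implies that
$\Tr(h\kappa\theta\varpi)$ is regular for all $h\in\mc O$. Hence $\kappa\theta$ is regular, and
$b(q-1)\geq(q-1)r-\ord_C(\kappa)$.
\end{proof}

By (i) the sheaf $\mc B_i$ is contained in $\mc O_X(-iM)$. Its twist
$\mc B_i(N)=\mc B_i\otimes_{\mc O_X}\mc O_X(N)$ is therefore contained in $\mc O_X(qN-iM)$.

Recall Kneser's theorem (\cite{Kn}, see \cite{Na}, Chapter 4). Let $A_0,\ldots,A_n$ be non-empty
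subsets of a finite Abelian group, and let $H$ be the stabilizer of their sum. Then
$$|A_0+\cdots+A_n|\geq |A_0|+\cdots+|A_n|-n\,|H|.$$

\begin{lem}\label{moment}
Let $C$ be a component of $Z$ of multiplicity $r>0$, not contracted by $g$. Then
$$\sum_{i=0}^{q-1}\Big(q-\frac{b_C(i)}{r}\Big)^n\leq\frac{q^{n+1}}{n+1}+o(q^{n+1}).$$
\end{lem}
\begin{proof}
For $0\leq y\leq 1$ consider
$$A(y)=\{i\in\BB Z/q\BB Z;\ b_C(i)\leq yqr\}\text{ \ \ and \ \ }\rho(y)=|A(y)|/q.$$
Each $A(y)$ contains $0$. Let $\varepsilon=q^{-1/2}$, and let $y_0,\ldots,y_n\geq0$ with
$y_0+\cdots+y_n=1-\varepsilon$.
On $\Sigma=A(y_0)+\cdots+A(y_n)$ the function $b_C$ is at most $qr-r\sqrt q$, whereas
Proposition \ref{orders} gives $b_C(-s)\geq qr-sc$ for $s\geq 1$. So $\Sigma$ misses
$-s$ for $1\leq s<r\sqrt q/c$. The stabilizer of a non-empty set with such a gap has order
$O(\sqrt q)$, and Kneser's theorem implies
$$\rho(y_0)+\cdots+\rho(y_n)\leq 1+O(\varepsilon).$$
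We average over the simplex of all such $(y_0,\ldots,y_n)$. A coordinate on the standard
$n$-simplex has the density $n(1-y)^{n-1}$, and rescaling by $1-\varepsilon$ causes an error
$O(\varepsilon)$. Hence
$$\int_0^1 n(1-y)^{n-1}\rho(y)\,dy\leq\frac1{n+1}+O(\varepsilon).$$
Since $0\leq b_C\leq qr$, the integral is the mean value of $(1-b_C(i)/qr)^n$.
\end{proof}

\section{The case of a finite morphism}\label{finite}

\begin{lem}\label{proj}
Let $X$ be a normal projective $n$-fold, let $a:X\to A$ be finite and birational onto its image,
and let $H$ be very ample on $A$. Then $n+2$ general sections of $H$ define a finite
morphism $g:X\to\BB P^{n+1}$, birational onto its image. On the smooth locus of $X$ the divisor $Z$
of Section \ref{frob} is the ramification divisor $R$ of $a$.
\end{lem}
\begin{proof}
The first statement is the usual one on general projections of $a(X)$. Outside of a subset of
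codimension two, $X$ is smooth and the image $\mc I$ of $a^*\Omega^1_A\to\Omega^1_X$ is locally
free of rank $n$. Let $x$ be a point of this open set. Since $H$ separates first order jets, the
differentials of the $n+1$ affine coordinates of $g$ can be arbitrary vectors in
$\mc I\otimes k(x)$. That they do not span is a condition of codimension two. So for general
$g$ the map $g^*\Omega^1_{\BB P}\to\mc I$ is surjective in codimension one.
\end{proof}

\begin{prop}\label{hyper}
Let $X$ be a normal projective variety of dimension $n\geq2$ with $K_X$ nef and $\BB Q$-Cartier.
Let $g:X\to\BB P^{n+1}$ be finite and birational onto its image, and let $L$ be the
pullback of a hyperplane. Then
$$(K_X+(n+2)L)^n\geq (n+1)!\cdot h^0(\omega_X).$$
\end{prop}
\begin{proof}
We apply Section \ref{frob} to the smooth locus $X^0$, and extend all divisors to $X$.
Then $N$ is ample. Write $Z=\sum r_CC$. The sheaf $\mc B_i(N)$ is contained in $\mc O_{X^0}(D_i)$, for
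$$D_i=qN-iM-\sum_C b_C(i)C=(q-i)M+\sum_C\Big(q-\frac{b_C(i)}{r_C}\Big)r_CC.$$
By (\ref{split}),
$$q^{n+1}h^0(\omega_X)\leq h^0(X^0,\mc A(N))\leq\sum_{i=0}^{q-1}h^0(X^0,D_i).$$
Fix $d$ with $dN$ very ample. The successive intersections of $n-1$ general members of $|dN|$
with $X^0$ are integral, and the last one is a complete curve $\Gamma$. Filtering the sections
by their vanishing orders along this flag, and using $h^0\leq\max\{0,\deg+1\}$ on $\Gamma$, one finds
\begin{align*}
h^0(X^0,D_i)&\leq\sum_{j_1,\ldots,j_{n-1}\geq0}h^0\big(\Gamma,D_i-(j_1+\cdots+j_{n-1})dN\big)\\
&\leq\frac{N^n}{n!}\Big(\frac{D_i\cdot N^{n-1}}{N^n}\Big)^n+O(q^{n-1}).
\end{align*}
The numbers $w=M\cdot N^{n-1}$ and $w_C=r_CC\cdot N^{n-1}$ are non-negative with sum $N^n$.
By convexity,
$$n!\cdot h^0(X^0,D_i)\leq w\,(q-i)^n+\sum_C w_C\Big(q-\frac{b_C(i)}{r_C}\Big)^n+O(q^{n-1}).$$
Now sum over $i$, apply Lemma \ref{moment}, and let $q$ tend to infinity.
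\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Following \cite{Pa}, let $\ell$ be prime to $p$ and let $a_\ell:X_\ell\to A$ be the base change of
$a$ under multiplication by $\ell$. The projection $X_\ell\to X$ is \'etale of degree
$d_\ell=\ell^{2\dim(A)}$, and the direct image of $\omega_{X_\ell}$ is the sum of the sheaves
$\omega_X\otimes a^*\eta$ with $\eta^\ell$ trivial. Hence
$h^0(\omega_{X_\ell})\geq d_\ell\cdot h^0_a(\omega_X)$.

For a fixed very ample $H$ on $A$ the divisor $a_\ell^*H$ is numerically equivalent to the pullback
of $\ell^{-2}a^*H$. Applying \ref{proj} and \ref{hyper} to each component of $X_\ell$, and dividing by
$d_\ell$, one obtains
$$\big(K_X+(n+2)\ell^{-2}a^*H\big)^n\geq(n+1)!\cdot h^0_a(\omega_X).$$
The theorem follows for $\ell\to\infty$.
\end{proof}

\begin{exa}\label{sharp}
For a smooth ample divisor $X$ in an Abelian variety of dimension $n+1$ one has
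$K_X^n=X^{n+1}=(n+1)!\cdot h^0_a(\omega_X)$. For $n=2$ this is the equality in (\ref{reid}).

The birationality is needed. For $p\neq2$ the double cover of an Abelian $n$-fold, branched
along a smooth member of $|2H|$, has $K_X^n=2H^n=2\,n!\cdot h^0_a(\omega_X)$.
\end{exa}

\section{Surfaces}\label{surf}

Part (iii) of Proposition \ref{orders} does not apply to contracted curves. For those we will use
vanishing orders along transversal arcs instead.

\begin{prop}\label{p3}
Let $S$ be a smooth projective surface with $K_S$ nef, let $g:S\to\BB P^3$ be birational onto
its image, and let $L$ be the pullback of a plane. Let $\pi:S\to X$ be the induced morphism to the
normalization of $g(S)$. Write $R=\pi_*Z=\sum r_CC$ and define $\epsilon_C$ as in Theorem \ref{thm1}. Then
$$(K_S+4L)^2+\sum_C r_C\,\epsilon_C\geq 6\chi(\mc O_S).$$
\end{prop}
\begin{proof}
We apply Section \ref{frob} to $g:S\to\BB P^3$. The letter $C$ will denote components of $R$, with
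$b_C=b_{C'}$, and $E$ will denote $\pi$-exceptional curves. Write
$Z=\sum r_CC'+Z_0$ with $Z_0=\sum r_EE$, and define
\begin{gather*}
V_i=\sum_C\big(b_C(i)-ir_C\big)C',\\
D_i=qN-iM-\sum_Cb_C(i)C'=(q-i)N+iZ_0-V_i.
\end{gather*}
Consider the exceptional $\BB Q$-divisors
$$\delta=\sum\delta_EE=\pi^*\pi_*N-N\text{ \ \ and \ \ }\mu_i=\sum\mu_{i,E}E=\pi^*\pi_*V_i-V_i.$$
Since $\delta\cdot E=-N\cdot E=-K_S\cdot E\leq 0$, the divisor $\delta$ is effective. One has
\begin{equation}\label{pull}
\pi^*\pi_*D_i=(q-i)(N+\delta)-(V_i+\mu_i)=D_i+(q-i)\delta-iZ_0-\mu_i.
\end{equation}

Choose one constant $c$ in \ref{orders}, (iii), for all $C$, and put
$$G_i=\pi_*D_i-cR\text{ \ \ and \ \ }\mc H_i=\mc O_X(G_i).$$
The sheaf $\mc N_i=\pi_*\mc B_i(N)$ is contained in $\mc O_X(\pi_*D_i)$. By \ref{orders}, (i) and (iii),
$$(q-1)r_C-b_C(q-1-i)\leq b_C(i)+c.$$
So \ref{orders}, (ii), applied to all curves on $X$, shows that $\mc N_i$ contains $\mc H_i$ in
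codimension one. Hence $\mc N_i\cap\mc H_i$ has finite colength $\lambda_i$ in $\mc H_i$.

For each $E$ choose $K_S\cdot E$ distinct general points $P\in E$. Through each $P$ choose an
irreducible curve which $g$ maps birationally onto its image, and which is smooth and transversal to $E$
at $P$. Let $x,y$ be local coordinates at $P$ in which $E$ and this curve are given by $x=0$ and
$y=0$. After trivializing $\mc O_S(-M)$, the completed stalk $\widehat{\mc B}_{i,P}$ lies in $k[[x,y]]$. Define
$$b_P(i,j)=\inf\big\{\ord_x\sigma(x,0);\ \sigma\in k[[x,y]]\text{ and }y^j\sigma\in\widehat{\mc B}_{i,P}\big\}.$$
These choices do not depend on $q$. We will verify three estimates:
\begin{enumerate}
\item[(i)] $\chi(\mc B_i(N))\leq\frac12(\pi_*D_i)^2-\lambda_i+O(q)$.
\item[(ii)] $\sum_{i+j<q}\big(b_P(i,j)-ir_E\big)\geq-O(q^2)$, for each of the chosen points $P\in E$.
\item[(iii)] $\sum_i\lambda_i\geq\frac{q^3}{6}N\cdot\delta-\sum_i(q-i)N\cdot\mu_i-O(q^2)$.
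\end{enumerate}
We will use that $R^1\pi_*\mc M=0$ for an invertible sheaf $\mc M$ with
$\deg(\mc M|_E)\geq K_S\cdot E$ for all $E$. This holds in all characteristics, also over
the completed local rings of $X$ (\cite{Ko}, Theorem 10.4). Fix an effective exceptional divisor $W$
with all $-W\cdot E$ large.

For (i), note that $\mc H_i=\pi_*\mc M$ for $\mc M=\mc O_S(\lfloor\pi^*G_i\rfloor)$. The
degrees of $\mc M$ on the curves $E$ are bounded. So $R^1\pi_*\mc M(-W)=0$, and $R^1\pi_*\mc M$
has bounded length. The divisors $G_i$ have fixed support and coefficients $O(q)$, and the
Riemann-Roch theorem on $S$ gives
$$\chi(\mc N_i\cap\mc H_i)=\chi(\mc H_i)-\lambda_i=\tfrac12(\pi_*D_i)^2-\lambda_i+O(q).$$
The quotient $\mc N_i/(\mc N_i\cap\mc H_i)$ embeds in $\mc O_X(\pi_*D_i)/\mc H_i$. The latter has a
filtration of bounded length, whose quotients embed in direct images of invertible sheaves of degree
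$O(q)$ on the curves $C'$. Hence $\mc N_i/(\mc N_i\cap\mc H_i)$ has $\chi\leq h^0=O(q)$. Finally,
$R^1\pi_*\mc B_i(N)$ has finite support, so $\chi(\mc B_i(N))\leq\chi(\mc N_i)$.

For (ii) let $i+j+l=q-1$, with $i,j,l\geq0$. We claim that
\begin{equation}\label{three}
b_P(i,j)+b_P(j,l)+b_P(l,i)\geq(q-1)r_E-O(1).
\end{equation}
We may assume the three numbers to be finite. The product of elements realizing them lies in
$\widehat{\mc B}_{q-1,P}$ and is divisible by $y^{q-1}$. Write it as $y^{q-1}\theta\,\zeta^{q-1}$, where
$\zeta$ is given by Lemma \ref{trace} for $\varpi=dx\wedge dy$. Here $\zeta$ is $x^{r_E}$ times a unit,
and $\theta\in k[[x,y]][x^{-1}]$. By Lemma \ref{trace} and semilinearity the form
$\Tr(hy^{q-1}\theta\,dx\wedge dy)$ is regular for all $h\in k[t_0,t_1,t_2]$. Putting $y=0$ in its
coefficient, one finds that
$$\Tr\big(h(x,0)\,\theta(x,0)\,dx\big)$$
is regular. The curve $y=0$ is mapped birationally onto its image. As in the proof of \ref{orders}, (iii), the
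$k[[x^q]]$-span of the $h(x,0)$ therefore contains $x^{c'}k[[x]]$, with $c'$ independent of $q$. So
$\ord_x\theta(x,0)\geq-c'$, which is (\ref{three}).

Summing (\ref{three}) over all triples gives (ii), since the set of triples is invariant under cyclic
permutations and $(q-1)r_E=(i+j+l)r_E$.

For (iii) we work over the completed local ring of a singular point of $X$, and keep the notation.
The branches $y=0$ at the chosen points over it form a divisor $Y$, finite over the base, with
$Y\cdot E=K_S\cdot E$. So $Y+\delta$ has degree zero on all $E$.
Filter the completions of $\mc H_i$ and $\mc N_i\cap\mc H_i$ by the vanishing order along $Y$.
Their $j$-th graded pieces consist of rational sections of $\mc O(qN-iM-jY)|_Y$, that is, of
tuples of Laurent series in $x$, indexed by the points $P$. For $\mc N_i\cap\mc H_i$ the entry at $P$
has order at least $b_P(i,j)$.

On the other hand, consider
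$$B=\lfloor\pi^*G_i-j\delta\rfloor-jY-W.$$
Its sections belong to $\mc H_i$ and vanish to order at least $j$ along $Y$. The degrees of $B+W$ on the curves $E$ are bounded,
hence $H^1(B-Y)=0$, and $H^0(B)\to H^0(Y,B|_Y)$ is surjective. By (\ref{pull}) the $j$-th graded piece of $\mc H_i$
therefore contains all tuples whose entry at $P\in E$ has order at least
$$ir_E+\mu_{i,E}-(q-i-j)\delta_E+O(1).$$
Comparing the graded pieces for $j<q-i$, at all singular points, one obtains
$$\lambda_i\geq\sum_{j=0}^{q-i-1}\ \sum_E\sum_{P\in E}
\big(b_P(i,j)-ir_E-\mu_{i,E}+(q-i-j)\delta_E\big)-O(q).$$
There are $N\cdot E$ points on $E$, and $\sum_{i+j<q}(q-i-j)=q^3/6+O(q^2)$. So (iii) follows from (ii).

We can now finish the proof. Since $K_S$ and $L$ are nef, $\chi(K_S+sL)\geq\chi(\mc O_S)$ for $s\geq0$,
and (\ref{split}) implies
$$q^3\chi(\mc O_S)\leq\chi(\mc A(N))=\sum_i\chi(\mc B_i(N)).$$
By (\ref{pull}),
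$$(\pi_*D_i)^2=(q-i)^2(N^2+N\cdot\delta)-2(q-i)N\cdot(V_i+\mu_i)+(\pi_*V_i)^2.$$
When we insert (i) and (iii), the terms containing $\delta$ and $\mu_i$ cancel up to $O(q^2)$, and
\begin{equation}\label{main}
q^3\chi(\mc O_S)\leq\frac{q^3}{6}N^2+\frac12\sum_i\Big((\pi_*V_i)^2-2(q-i)N\cdot V_i\Big)+O(q^2).
\end{equation}
Write $v_C(i)=b_C(i)/r_C-i$, so that $\pi_*V_i=\sum v_C(i)\,r_CC$. Distinct curves on $X$ have
non-negative intersection number. Using $2vv'\leq v^2+v'^2$ one finds
$$(\pi_*V_i)^2\leq\sum_Cr_C\,v_C(i)^2\,(R\cdot C)\leq\sum_Cr_C\,v_C(i)^2\,(N\cdot C'+\epsilon_C).$$
Hence the sum in (\ref{main}) is at most
$$\sum_Cr_C(N\cdot C')\sum_i\Big(\Big(q-\frac{b_C(i)}{r_C}\Big)^2-(q-i)^2\Big)
+\sum_Cr_C\,\epsilon_C\sum_iv_C(i)^2.$$
As $N$ is nef, the first term is at most $o(q^3)$ by Lemma \ref{moment}.

For the second one, the function $1-b_C(i)/qr_C$ has mean value at least $\frac12$ by \ref{orders}, (ii),
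and mean square at most $\frac13+o(1)$ by Lemma \ref{moment}. So its mean square distance from $\frac12$ is at most
$\frac1{12}+o(1)$. The same holds for $1-i/q$, and the triangle inequality gives
$\sum_iv_C(i)^2\leq q^3/3+o(q^3)$.
Dividing (\ref{main}) by $q^3$ and passing to the limit, one obtains the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $S_\ell\to X_\ell\to A$ be obtained by base change under multiplication by $\ell$, as in the proof of
Theorem \ref{thm2}. The ramification divisor of $X_\ell\to A$ is the pullback of $R$. The numbers
$K_S^2$, $\chi(\mc O_S)$ and $\sum r_C\epsilon_C$ are all multiplied by the degree of this \'etale cover.
Applying \ref{proj} and \ref{p3} to each component, one finds
$$(K_S+4\ell^{-2}a^*H)^2+\sum_Cr_C\,\epsilon_C\geq6\chi(\mc O_S)$$
for all $\ell$ prime to $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
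It suffices to consider c). Then $\pi$ is crepant near each component $C$ of $R$, so
$K_S\cdot C'=K_X\cdot C$. The $2$-forms on $A$ define a subsystem of $|K_X-R|$ without fixed
components. Hence $(K_X-R)\cdot C\geq0$, and $\epsilon_C=0$.
\end{proof}

\begin{exa}\label{local}
The morphism $(x,y)\mapsto(x^p,y^2,y^3,xy^2)$ from $\BB A^2$ to $\BB A^4$ is finite and birational
onto its image, and its differential vanishes identically along $y=0$. Ramification of this kind
does not exist in characteristic zero. It is allowed in Corollary \ref{cor1}, b) and c), and in
Theorem \ref{thm2}.
\end{exa}

\begin{rk}
The proof of Corollary \ref{cor1} shows that in general $\epsilon_C\leq\delta\cdot C'$, where
$\delta=\pi^*K_X-K_S$. So a counterexample to (\ref{reid}) must contain a curve which is not contracted by $a$, along which $a$ ramifies,
and which meets the support of $\delta$. Whether such a counterexample exists remains open.
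\end{rk}

\end{document}
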